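# A short proof of the strong $A_\infty$ theorem for conformal metrics with $L^{n/2}$ scalar curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldana, Carron and Tapie proved that if the scalar curvature of a conformal metric is locally small in $L^{n/2}$, then its volume density is a strong $A_\infty$ weight and its distance is bi-Hölder to the background distance with every exponent below $1$. We give a short proof from the Sobolev and Poincaré inequalities and Green's formula, with no elliptic regularity theory. The same proof replaces the smallness assumption by the optimal threshold, given by the Yamabe constant of the sphere, and yields a sharper distortion estimate.

## 1. Introduction

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge3$ and diameter $D$. For $f\in C^2(M)$, let $d_f$, $\mu_f=e^{nf}\mu_0$ and $S_f$ be the distance, volume measure and scalar curvature of $e^{2f}g_0$. Balls $B(x,r)$ are always $g_0$-balls.

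Following David and Semmes [DS] and [ACT, Definition 4.1], we call $e^{nf}$ a *strong $A_\infty$ weight* with constants $(\theta,\eta)$ if
$$
\mu_f(B(x,2r))\le\theta\,\mu_f(B(x,r)),\qquad
\theta^{-1}\le\frac{d_f(x,y)}{\mu_f\big(B(x,d_0(x,y))\big)^{1/n}}\le\theta \tag{1}
$$
whenever $0<r\le\eta$ and $0<d_0(x,y)\le\eta$. The following is the main theorem of [ACT], whose arXiv numbering we use.

**Theorem A** (Aldana–Carron–Tapie [ACT, Theorem 1.3]). *There is $\Lambda_0=\Lambda_0(g_0)>0$ with the following property. Suppose that $f\in C^2(M)$, $R_0>0$, and*
$$\int_{B(x,R_0)}|S_f|^{n/2}\,d\mu_f\le\Lambda_0\qquad\text{for all }x\in M.$$
*Then $e^{nf}$ is a strong $A_\infty$ weight with constants depending only on $g_0,R_0,\Lambda_0$. Moreover, for each $\alpha\in(0,1)$ there is $C_\alpha=C(g_0,R_0,\Lambda_0,\alpha)$ such that*
$$C_\alpha^{-1}\,d_0^{1/\alpha}\le\mu_f(M)^{-1/n}\,d_f\le C_\alpha\,d_0^{\alpha}.$$

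The volume factor is forced by scaling and appears in [ACT, Proposition 5.9]. The restriction $n\ge3$ is that of [ACT, Theorem 5.1].

### Previous work

The proof in [ACT] has two parts. The first splits $f$ into a $W^{2,n/2}$ function and a Hölder function. It uses an elliptic $L^p$ estimate, a fixed point construction of ground states for auxiliary Schrödinger operators, the estimates of Ladyzhenskaya–Ural'tseva and Safonov for equations with $L^n$ drift, and a gluing argument. The second part adapts a theorem of Bonk, Heinonen and Saksman [BHS] on exponentials of $W^{1,n}$ functions. It uses Trudinger's inequality and a Hausdorff content estimate for an exceptional set.

Dong, Li and Xu [DLX] gave another approach to compactness under a smallness assumption, and also identified the limit distance, which we do not discuss. They use the John–Nirenberg inequality, Moser iteration, $W^{2,q}$ estimates and Hausdorff content estimates.

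Let $Y=n(n-1)\operatorname{vol}(\mathbb S^n)^{2/n}$ be the Yamabe constant of the sphere. For $\Lambda>0$ and $0<\delta\le Y$, consider the weaker hypothesis
$$
\int_M|S_f|^{n/2}d\mu_f\le\Lambda,\qquad
\Big(\int_{B(x,R_0)}(S_f)_+^{n/2}\,d\mu_f\Big)^{2/n}\le Y-\delta\quad\text{for all }x\in M. \tag{H}
$$
Under (H), [ACT, Theorem 1.2] gives the ordinary $A_\infty$ property. The authors remark that they could find no sequence satisfying (H) that fails to be uniformly strong $A_\infty$.

### What is new

We give an elementary proof of the following stronger statement, which shows that no such sequence exists.

**Theorem B.** *Suppose that $f\in C^2(M)$ satisfies (H). Then (1) holds for all $r>0$ and all $x\ne y$, and*
$$
\left|\log\frac{d_f(x,y)}{\mu_f(M)^{1/n}\,d_0(x,y)}\right|\le C\left(1+\log\frac{D}{d_0(x,y)}\right)^{1-2/n}. \tag{2}
$$
*The constants $\theta$ and $C$ depend only on $g_0,R_0,\Lambda,\delta$.*

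**Theorem B implies Theorem A, with any $\Lambda_0<Y^{n/2}$.** Covering $M$ by balls of radius $R_0$ gives (H), with $\delta=Y-\Lambda_0^{2/n}$. The right side of (2) is at most $(1-\alpha)\log(D/d_0)+C_\alpha$. Thus $\mu_f(M)^{-1/n}d_f$ lies between constant multiples of $d_0^{2-\alpha}$ and $d_0^\alpha$. This suffices because $2-\alpha\le1/\alpha$ and $d_0\le D$. ∎

To my knowledge, Theorem B is new. Section 4 shows that the threshold $Y$ and the exponent $1-2/n$ are optimal. It also recovers the theorem of [ACT] on $\mathbb R^n$.

The simplification comes from a sign. The hard inequality in (1) is the lower bound for $d_f$. The earlier arguments bound distances below by first proving higher integrability of the gradient of the conformal factor. But the quadratic gradient term in the equation for $f$ has the favourable sign for a lower bound, and we discard it. Then $f$ is superharmonic up to an $L^{n/2}$ error. The mean value inequality bounds the minimum of $f$ on spheres about $x$, on average over the radius, and every curve leaving $x$ must cross these spheres. This is Lemma 4, and it needs no smallness at all.

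## 2. Notation and standard facts

Integrals and norms are taken with respect to $\mu_0$ unless indicated otherwise, and $|E|=\mu_0(E)$. The mean of $v$ over $B$ is written $\langle v\rangle_B$ or $v_B$. We put $\Delta=\operatorname{div}\nabla$. Constants $C$ depend only on $g_0,R_0,\Lambda,\delta$, and $a\approx b$ means $C^{-1}b\le a\le Cb$.

A ball of radius greater than $D$ is all of $M$. In statements about all balls we may therefore assume that the radius is at most $2D$. We use three standard facts about the background metric.

* **Volume and Poincaré inequality** ([Bu]; see also [SC, §5.6]). For a ball $B$ of radius $r$ and a Lipschitz function $v$,
$$|B|\approx\min(r,D)^n,\qquad \langle|v-v_B|\rangle_B\le Cr\,\langle|\nabla v|\rangle_B.$$
* **Sobolev inequality** ([Au], [Ta]). Put $p=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. Compactly supported Lipschitz functions on $\mathbb R^n$ satisfy $c_nY\|\varphi\|_p^2\le\|\nabla\varphi\|_2^2$. The sharp constant is needed only to obtain the optimal threshold.
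* **Laplacian of the distance.** If $\rho=d_0(z,\cdot)$, then $\Delta(\rho^2/2)=n+O(\rho^2)$ within half the injectivity radius of $M$, uniformly in $z$.

Set
$$w=\tfrac{n-2}{2}f,\qquad u=e^w,\qquad V=c_n(S_fe^{2f}-S_0).$$
Then $u^p=e^{nf}$, and the conformal transformation law for scalar curvature reads
$$-\Delta u=Vu,\qquad\text{equivalently}\qquad-\Delta w=|\nabla w|^2+V. \tag{3}$$
Put $W=1+|V|$ and $d\nu=W^{n/2}d\mu_0$. The first part of (H) gives $\nu(M)\le C$.

Fix $r_0=r_0(g_0,R_0,\delta)>0$, with $4r_0$ smaller than $R_0$ and the injectivity radius, such that for every $x$
$$
c_n\big(Y-\tfrac\delta3\big)\|\varphi\|_p^2\le\|\nabla\varphi\|_2^2,\qquad
\|V_+\|_{L^{n/2}(B(x,2r_0))}\le c_n\big(Y-\tfrac{2\delta}3\big), \tag{4}
$$
where $\varphi$ is any Lipschitz function vanishing outside $B(x,2r_0)$. For small $r_0$, the first inequality follows from the Euclidean one in normal coordinates. The second follows from (H), since $S_0$ contributes only $O(r_0^2)$.

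For a ball $B$ of radius $r$, the *cutoff* of $B$ is $\xi=(1-d_0(\cdot,B)/r)_+$. It equals $1$ on $B$, vanishes outside the concentric ball $2B$, and satisfies $|\nabla\xi|\le1/r$.

## 3. Proof of Theorem B

For $r=d_0(x,y)$ and $B=B(x,r)$, we show that both $\mu_f(B)^{1/n}$ and $d_f(x,y)$ are comparable to $re^{f_B}$.

### Volumes

The two test functions below are Moser's [Mo], and are also used in [ACT, §3.2]. In place of the John–Nirenberg inequality and iteration we use a single absorption, in the spirit of Bombieri–Giusti [BG] and Simon [Si].

**Lemma 1.** *Every ball satisfies $\langle|f-f_B|\rangle_B\le C$. Consequently $|f_B-f_{B'}|\le C$ if $B$ and $B'$ intersect and have comparable radii.*

*Proof.* Let $\xi$ be the cutoff of $B$. Multiply the second equation in (3) by $\xi^2$ and integrate:
$$
\int\xi^2|\nabla w|^2=2\int\xi\,\nabla\xi\cdot\nabla w-\int V\xi^2
\le\frac12\int\xi^2|\nabla w|^2+2\int|\nabla\xi|^2+\int_{2B}V_-.
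$$
The last two terms are at most $Cr^{n-2}$, by Hölder's inequality. Hence $\langle|\nabla w|^2\rangle_B\le Cr^{-2}$, and the Poincaré inequality gives the first claim. For the second, apply the first to a ball of comparable volume containing $B\cup B'$. ∎

**Lemma 2.** *Every ball satisfies $e^{nf_B}\le\langle e^{nf}\rangle_B\le Ce^{nf_B}$.*

*Proof.* The first inequality is Jensen's. For the second, put
$$k(B)=\big\langle e^{p(w-w_B)}\big\rangle_B^{2/p},\qquad K=\sup_Bk(B).$$
Since $w$ is bounded, $K$ is finite. We must show that $K\le C$.

Let $B$ have radius $r\le r_0$ and cutoff $\xi$. Multiplying the first equation in (3) by $\xi^2u$ and integrating gives
$$\int|\nabla(\xi u)|^2=\int V(\xi u)^2+\int u^2|\nabla\xi|^2. \tag{5}$$
By (4) and Hölder's inequality, $\frac{c_n\delta}3\|\xi u\|_p^2\le r^{-2}\int_{2B}u^2$. Therefore
$$\langle u^p\rangle_B^{2/p}\le C\langle u^2\rangle_{2B}. \tag{6}$$

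Let $T>0$. By Lemma 1, the set where $w-w_{2B}>T$ occupies at most a fraction $C/T$ of $2B$. Using (6), Lemma 1, and Hölder's inequality on this set, we obtain
$$k(B)\le C\big\langle e^{2(w-w_{2B})}\big\rangle_{2B}\le Ce^{2T}+CT^{-2/n}k(2B), \tag{7}$$
with $C$ independent of $T$.

Any ball $B$ of radius $r\le2D$ is covered by at most $C$ balls $B'$ with centres in $B$ and radius $\min(r/4,r_0)$. By Lemma 1, $k(B)\le C\max k(B')$. Applying (7) to the balls $B'$ gives
$$K\le Ce^{2T}+CT^{-2/n}K.$$
Choose $T$ so that $CT^{-2/n}=\frac12$. ∎

### A mean value formula

**Lemma 3.** *For $z\in M$, $0<s\le r_0$ and $B_s=B(z,s)$,*
$$
s\frac{d}{ds}f_{B_s}\le C\,\nu(B_s)^{2/n},\qquad
\Big|s\frac{d}{ds}u_{B_s}\Big|\le Cs^2\langle Wu\rangle_{B_s}.
$$

*Proof.* Let $v\in C^2(M)$ and $h=v-v_{B_s}$. Then $\frac d{ds}v_{B_s}=|B_s|^{-1}\int_{\partial B_s}h$. The function $\psi=\frac12(s^2-d_0(z,\cdot)^2)$ vanishes on $\partial B_s$ and has outward normal derivative $-s$. Green's formula therefore gives
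$$s\int_{\partial B_s}h=\int_{B_s}(\psi\,\Delta v-h\,\Delta\psi).$$
Since $\Delta\psi=-n+O(s^2)$ and $h$ has mean zero,
$$s\frac d{ds}v_{B_s}=\langle\psi\,\Delta v\rangle_{B_s}+O(s^2)\,\langle|v-v_{B_s}|\rangle_{B_s}. \tag{8}$$

Note that $0\le\psi\le s^2$. For $v=w$, we have $\Delta w\le V_-$ by (3). By Lemma 1 and Hölder's inequality, the right side of (8) is at most $Cs^2\langle W\rangle_{B_s}\le C\nu(B_s)^{2/n}$. For $v=u$, use $|\Delta u|=|V|u$ and $\langle|u-u_{B_s}|\rangle_{B_s}\le2u_{B_s}$. ∎

### The lower bound for distances

**Lemma 4.** *If $0<r=d_0(x,y)\le r_0$ and $B=B(x,r)$, then $d_f(x,y)\ge C^{-1}re^{f_B}$.*

*Proof.* For $0\le t\le r$ and $s>0$, put
$$m(t)=\min\{f(z):d_0(x,z)=t\},\qquad A_{t,s}=\{z\in M:|d_0(x,z)-t|<s\}.$$
Suppose that $d_0(x,z)=t$. Then $B(z,s)\subset A_{t,s}$, and $f_{B(z,r)}\ge f_B-C$ by Lemma 1. Integrate the first inequality of Lemma 3 from $s=0$ to $s=r$ and minimize over $z$. This gives
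$$m(t)\ge f_B-C-C\int_0^r\nu(A_{t,s})^{2/n}\,\frac{ds}s.$$

A given point lies in $A_{t,s}$ only for $t$ in an interval of length $2s$. Hence $\int_0^r\nu(A_{t,s})\,dt\le2s\,\nu(M)$. Averaging over $t$ and using the concavity of $a\mapsto a^{2/n}$, we get
$$\frac1r\int_0^rm(t)\,dt\ge f_B-C-C\int_0^r\Big(\frac{2s\,\nu(M)}r\Big)^{2/n}\frac{ds}s\ge f_B-C.$$

Take any curve from $x$ to $y$, and stop it when it first reaches $\partial B$. Along it, the $1$-Lipschitz function $t=d_0(x,\cdot)$ runs from $0$ to $r$, and $f\ge m(t)$. Its length for $e^{2f}g_0$ is therefore at least
$$\int_0^re^{m(t)}dt\ge r\exp\Big(\frac1r\int_0^rm(t)\,dt\Big)\ge C^{-1}re^{f_B},$$
by Jensen's inequality. ∎

### Growth of the means

**Lemma 5.** *For $z\in M$ and $0<r'\le r\le r_0$,*
$$|f_{B(z,r')}-f_{B(z,r)}|\le C+C\big(\log(r/r')\big)^{1-2/n}.$$

*Proof.* Put $\rho=d_0(z,\cdot)$, $B_s=B(z,s)$ and $\ell(s)=\log u_{B_s}$. By Jensen's inequality and Lemma 2,
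$$e^{w_{B_s}}\le u_{B_s}\le\langle u^p\rangle_{B_s}^{1/p}\le Ce^{w_{B_s}}. \tag{9}$$
Thus $|\ell(s)-w_{B_s}|\le C$, and it suffices to estimate $\ell(r)-\ell(r')$.

Hölder's inequality with exponents $\frac n2,p,p$ gives
$$
\langle Wu\rangle_{B_s}\le\big\langle W^{n/2}(\rho/s)^{1/2}\big\rangle_{B_s}^{2/n}\;\big\langle(s/\rho)^{2/(n-2)}\big\rangle_{B_s}^{1/p}\;\langle u^p\rangle_{B_s}^{1/p}.
$$
The middle factor is bounded, because $\frac2{n-2}<n$. The last factor is at most $Cu_{B_s}$, by (9). The second inequality of Lemma 3 now yields
$$|s\,\ell'(s)|^{n/2}\le C\int_{B_s}(\rho/s)^{1/2}\,d\nu.$$
Since $\int_\rho^\infty(\rho/s)^{1/2}\frac{ds}s=2$ for $\rho>0$, Fubini's theorem gives
$$\int_0^{r_0}|s\,\ell'(s)|^{n/2}\,\frac{ds}s\le C\nu(M)\le C.$$
By Hölder's inequality for the measure $ds/s$ on $[r',r]$, we conclude that $|\ell(r)-\ell(r')|\le C(\log(r/r'))^{1-2/n}$. ∎

### The upper bound for distances

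This direction is known for all $A_\infty$ weights [DS]. We include the standard telescoping argument.

**Lemma 6.** *If $0<r=d_0(x,y)\le r_0$ and $B=B(x,r)$, then $d_f(x,y)\le Cre^{f_B}$.*

*Proof.* The function $\varphi=d_f(x,\cdot)$ is Lipschitz, with $|\nabla\varphi|\le e^f$ almost everywhere. Fix $z\in\{x,y\}$. Consider the nested balls $U_0=2B$ and $U_j=B(z,2^{1-j}r)$ for $j\ge1$. By the Poincaré inequality and Lemmas 1, 2 and 5,
$$
|\varphi_{U_{j+1}}-\varphi_{U_j}|\le C2^{-j}r\,\langle e^f\rangle_{U_j}\le C2^{-j}r\,e^{f_{U_j}}\le C2^{-j}e^{Cj^{1-2/n}}\,re^{f_B}.
$$
Summing over $j\ge0$ gives $|\varphi(z)-\varphi_{2B}|\le Cre^{f_B}$. Apply this to both $x$ and $y$. ∎

### Conclusion

Hypothesis (H) and both conclusions are unchanged when a constant is added to $f$, so assume $\mu_f(M)=1$. By Lemma 2,
$$\mu_f(B(x,r))^{1/n}\approx\min(r,D)\,e^{f_{B(x,r)}}\qquad\text{for all }r>0. \tag{10}$$
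Together with Lemma 1, this proves the doubling inequality in (1). Taking $r=2D$ shows that $|f_M|\le C$. Hence, by Lemma 1, $|f_B|\le C$ for every ball of radius at least $r_0/2$.

We claim that for all $x\ne y$, with $r=d_0(x,y)$,
$$d_f(x,y)\approx r\,e^{f_{B(x,r)}}. \tag{11}$$
For $r\le r_0$, this is Lemmas 4 and 6. For $r>r_0$, the right side is comparable to $1$. Every curve from $x$ to $y$ meets $\partial B(x,r_0)$, so Lemma 4 gives $d_f(x,y)\ge C^{-1}$. A minimizing $g_0$-geodesic splits into at most $2D/r_0$ pieces with lengths in $[r_0/2,r_0]$, so Lemma 6 gives $d_f(x,y)\le C$. This proves (11).

Comparing (10) with (11) gives the second part of (1). Finally, Lemma 5 and the bound on large balls give
$$|f_{B(x,r)}|\le C\big(1+\log(D/r)\big)^{1-2/n}\qquad(0<r\le D).$$
With (11), this is (2). Theorems B and A are proved. ∎

## 4. Complements

This section is not needed for the proof above.

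### The threshold is optimal

As observed in [ACT, Example 1], the pullbacks of the round metric on $\mathbb S^n$ by conformal dilations have $\int|S_f|^{n/2}d\mu_f=Y^{n/2}$, while their volume concentrates at one point. These measures are not uniformly doubling. On the sphere, therefore, Theorem B fails for $\delta=0$ and Theorem A fails for $\Lambda_0=Y^{n/2}$.

### The exponent in (2) is optimal

Take a flat torus containing a Euclidean ball $\{|x|<2\}$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\varepsilon>0$ and $L\ge1$, put
$$f(x)=\pm\,\varepsilon L^{1-2/n}\,\chi\big(L^{-1}\log(1/|x|)\big),$$
extended smoothly at the origin and by zero outside the ball.

The function $|\Delta f|+|\nabla f|^2$ is supported in $\{e^{-L}\le|x|\le1\}$ and is at most $C\varepsilon L^{-2/n}|x|^{-2}$. By (3), $\int|S_f|^{n/2}d\mu_f\le C\varepsilon^{n/2}$, uniformly in $L$. Also $|f|\le C\varepsilon\log(1/|x|)$ on the unit ball, so $\mu_f(M)\approx1$. Since $f$ is constant on $\{|x|\le e^{-L}\}$, for $|y|=e^{-L}$ we have
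$$\log\frac{d_f(0,y)}{d_0(0,y)}=\pm\,\varepsilon L^{1-2/n}.$$

### The Euclidean theorem

**Theorem C** ([ACT, Theorem 1.6]). *Let $f\in C^2(\mathbb R^n)$, $n\ge3$, satisfy $\mu_f(\mathbb R^n)=\infty$ and $\int|S_f|^{n/2}d\mu_f<\infty$. Then (1) holds at all scales, for some $\theta$ depending on $f$.*

*Proof.* Constants may now depend on $f$. The error term in (8) vanishes, so we take $W=|V|$ and $r_0=D=\infty$. Lemmas 1 and 3–6, and the deduction of (1) from (10) and (11), go through as before once Lemma 2 is known. Two points in the proof of Lemma 2 need attention.

The first is (6). Put $\sigma=c_nY$. Choose $Q=B(0,R)$ with $\|V\|_{L^{n/2}(\mathbb R^n\setminus Q)}\le\sigma/2$. Since $\int u^p=\infty$, we can choose $Q'=B(0,R')\supset Q$ with $\int_Q|V|u^2\le\frac\sigma4\|u\|_{L^p(Q')}^2$. For any ball $B$ of radius $r$, identity (5) and the Sobolev inequality give
$$\frac\sigma2\|u\|_{L^p(B)}^2\le r^{-2}\int_{2B}u^2+\int_{Q\cap2B}|V|u^2. \tag{12}$$
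If $r\le2R'$ or $2B$ misses $Q$, the last term is at most $Cr^{-2}\int_{2B}u^2$, because $V$ is bounded on $Q$. Otherwise $3B\supset Q'$. In that case we apply (12) to $3B$ and absorb the last term on the left.

In all cases (6) holds with $6B$ in place of $2B$. Covering $B$ by boundedly many balls of radius $r/6$ centred in $B$ gives (6) itself.

The second point is the finiteness of $K$. Fix a large ball $\Omega$ and use instead
$$K_\Omega=\sup\{k(B):2B\subset\Omega\},$$
which is finite. The covering balls $B'$ of radius $r/4$ in Lemma 2 satisfy $4B'\subset2B$, so $k(2B')\le K_\Omega$. The same absorption gives $K_\Omega\le C$, independently of $\Omega$. ∎

## References

[ACT] C. L. Aldana, G. Carron, S. Tapie, *$A_\infty$ weights and compactness of conformal metrics under $L^{n/2}$ curvature bounds*, Anal. PDE 14 (2021), no. 7; arXiv:1810.05387.

[Au] T. Aubin, *Problèmes isopérimétriques et espaces de Sobolev*, J. Differential Geom. 11 (1976), 573–598.

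[BG] E. Bombieri, E. Giusti, *Harnack's inequality for elliptic differential equations on minimal surfaces*, Invent. Math. 15 (1972), 24–46.

[BHS] M. Bonk, J. Heinonen, E. Saksman, *The quasiconformal Jacobian problem*, Contemp. Math. 355 (2004), 77–96.

[Bu] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982), 213–230.

[DLX] C. Dong, Y. Li, K. Xu, *$W^{1,p}$-metrics and conformal metrics with $L^{n/2}$-bounded scalar curvature*, arXiv:1907.12464.

[DS] G. David, S. Semmes, *Strong $A_\infty$ weights, Sobolev inequalities and quasiconformal mappings*, in Analysis and Partial Differential Equations, Lecture Notes in Pure and Appl. Math. 122, Dekker, 1990, 101–111.

[Mo] J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.

[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

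[Si] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.

[Ta] G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976), 353–372.
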